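\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\title{From systoles to cylinders on Teichm\"uller discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Que}{Question}
\theoremstyle{definition}
\newtheorem{Dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QD}{\mathcal{QD}}
\newcommand{\disc}{\Delta}
\newcommand{\sys}{\mathsf{sys}}
\newcommand{\cyl}{\mathsf{cyl}}
\newcommand{\hcyl}{\widehat{\mathsf{cyl}}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\sh}{\mathsf{h}}
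\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Gen}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\halmos}{\hfill$\square$}

\begin{document}

\begin{abstract}
Tang and Webb proved that the systole set and the cylinder set of a Teichm\"uller disc in genus $g$ are within Hausdorff distance $O(2^{32g})$ in the curve graph. We show that the exponential dependence can be confined to the number $n$ of singular points: the distance is $O(4^n g^3)$. A variant of this bound is subexponential in the genus whenever $n=o(g)$, and gives $2^{4g+o(g)}$ for every disc. The proof constructs flat convex polygons with many singular points on their boundary.
\end{abstract}

\maketitle

\section{Overview}

A Teichm\"uller disc can be recorded in the curve graph in several ways, for instance by the shortest curves on its surfaces or by the core curves of their flat cylinders. Building on work of Masur and Minsky \cite{MM}, Tang and Webb \cite{TW} showed that the choice makes no difference on the large scale. Their constants are independent of the genus, except for the one comparing cylinders with systoles. This paper is about that constant.

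Fix a closed, connected, oriented surface $S$ of genus $g\geq 2$, with curve graph $\C(S)$. Let $\disc$ be the Teichm\"uller disc given by the $SL(2,\R)$--orbit of a half-translation structure on $S$. All structures in the orbit have the same number $n$ of singular points, and $1\leq n\leq 4g-4$. We consider six subsets of $\C(S)$:
\begin{itemize}
\item $\sys(\disc)$, $\sys^\Ext(\disc)$ and $\sys^\Hyp(\disc)$ consist of the curves which are shortest somewhere on $\disc$, for flat, extremal and hyperbolic length respectively;
\item $V(\disc)$ consists of the vertex cycles of the train tracks obtained by smoothing flat geodesic multicurves;
\item $\cyl(\disc)$ consists of the core curves of flat cylinders;
\item $\hcyl(\disc)$ consists of the curves whose flat geodesic representatives have constant direction.
\end{itemize}
Call a constant \emph{universal} if it depends on neither $S$ nor $\disc$. By \cite[Theorem 1.1]{TW}, the first four sets are at universal Hausdorff distance from one another. For the last two, Tang and Webb obtain a bound of order $2^{32g}/\log g$. They ask for the optimal growth rate, and whether there is a universal bound \cite[Question 1]{TW}. Our main result is the following.

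\begin{Thm}\label{main}
There is a universal constant $\sC$ such that, for every Teichm\"uller disc $\disc$ in genus $g$ with $n$ singular points, the six sets above agree in $\C(S)$ up to Hausdorff distance
\[\sh(g,n)=\sC\min\left\{4^n g^3,\; 2^n(6g)^{6+\log_2 n}\right\}.\]
\end{Thm}

\begin{Cor}\label{rates}
The Hausdorff distance between $\sys(\disc)$ and $\cyl(\disc)$ is
\begin{itemize}
\item $O(g^3)$ if $n$ is bounded, and at most polynomial in $g$ if $n=O(\log g)$;
\item at most $2^{o(g)}$ if $n=o(g)$;
\item at most $2^{4g+O(\log^2 g)}$ for every disc, and at most $2^{2g+O(\log^2 g)}$ for discs of translation surfaces.
\end{itemize}
The same bounds hold for the quasiconvexity constants of $\cyl(\disc)$ and $\hcyl(\disc)$.
\end{Cor}

We do not settle whether a universal bound exists.

The estimate of Tang and Webb rests on Vorobets' effective form \cite{Vor} of Masur's theorem \cite{Mas} that flat cylinders exist. Put $m=2g-2+n$. On a unit-area translation surface, Vorobets finds a cylinder of circumference at most $(8m)^{2^{3m-1}}$. The resulting bound in the curve graph is exponential in $g$ however small $n$ is, and we know of no later improvement. Related work includes Nguyen's study of cylinder curves in genus two \cite{Ngu}, and the theorem of Disarlo, Pan, Randecker, and Tang that saddle connection graphs are quasi-trees with universal constants \cite{DPRT}. The latter concerns the surface punctured at its singular points, where a saddle connection need not be closed.

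Any curve of constant direction is disjoint from a cylinder, however long that cylinder may be. We can therefore deduce Theorem \ref{main} from a length bound for such curves.

\begin{Thm}\label{length}
Let $q$ be a unit-area half-translation surface of genus $g$ with $n$ singular points, and let $m=2g-2+n$. For every real $N\geq1$, there is a curve $\gamma$ of constant direction on $q$ with
\[\log l_q(\gamma)\leq 3\cdot10^6\,N^3\left(2+\tfrac2N\right)^n m^{2+\log_2(N+1)}\log m.\]
\end{Thm}

The method of Smillie \cite{Smi} and Vorobets shrinks one saddle connection after another until they cut the surface into triangles and cylinders. Each step halves the logarithm of the available shrinking factor, and the number of steps is linear in the genus. (Solan, Solomon, and Weiss \cite{SSW} use a similar iteration for point sets in Euclidean space.) We keep the halving but change the goal. We build a flat convex polygon with $n+1$ singular points on its boundary. This takes only $n$ steps, and two of these points must coincide on the surface.

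To continue the construction, the polygon must keep a long unobstructed view of the surface, and subsurfaces of small area may block it. We show that whenever the view is shortened by more than the expected amount, the construction becomes confined to a subsurface of correspondingly lower complexity. These extra losses then multiply to a power of $m$ over the whole construction.

\subsection*{Organisation}

Section \ref{secbackground} contains notation and the results we quote. In Section \ref{secempty} we study convex sets free of singular points, and define the complexity of a region. Section \ref{sectypical} gives an estimate for short saddle connections in a typical direction, adapting arguments of Kerckhoff, Masur, and Smillie \cite{KMS} and of Minsky and Weiss \cite{MW}. The inductive step is carried out in Section \ref{secfunnel}. We deduce the results stated above in Section \ref{sechaus}.

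\subsection*{Convention for constants}

The letters $g$, $n$ and $m=2g-2+n$ keep their meaning throughout, so that $3\leq m\leq 6g-6$. Logarithms are natural unless a base is shown.

\section{Background}\label{secbackground}

\subsection{Half-translation surfaces}

Let $\QD^1(S)$ be the space of unit-area half-translation structures on $S$. Such a structure $q$ has a finite singular set $Z$, and charts from $S-Z$ to $\R^2$ with transition maps $v\mapsto\pm v+c$. Its cone angles are multiples of $\pi$, each at least $3\pi$, and they sum to $2\pi m$. The metric is non-positively curved, so closed geodesics are essential and are shortest in their homotopy classes. We write $l_q$ for flat length.

The group $SL(2,\R)$ acts by postcomposing charts. We regard all the surfaces $A\cdot q$ as structures on the same pair $(S,Z)$. They have the same area measure and the same straight segments, and $A$ changes lengths by a factor of at most $\|A\|=\|A^{-1}\|$. We shall use the matrices
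\[g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}\qquad\textrm{and}\qquad u_\theta=\begin{pmatrix}1&-\theta\\0&1\end{pmatrix}.\]

Let $D_q(z)$ be the distance from $z$ to $Z$ on $q$. Then $D_{A\cdot q}\leq\|A\|D_q$. Each point $z$ is joined to $Z$ by a straight segment of length $D_q(z)$. Polar coordinates at the singular points therefore give
\begin{equation}\label{polar}
\area\{D_q\leq R\}\leq\pi mR^2\qquad\textrm{and}\qquad \mathrm{length}\{D_q=R\}\leq2\pi mR.
\end{equation}
The level set $\{D_q=R\}$ is a finite union of circular arcs and points. It is a $1$--manifold for all but finitely many $R$.

A \emph{saddle connection} is a straight segment meeting $Z$ exactly at its ends. A \emph{system} is a set of saddle connections with disjoint interiors. The \emph{faces} of a system $\Gamma$ are the components of $S-(\Gamma\cup Z)$. Every system extends to a triangulation with vertex set $Z$, so it has at most $3m$ edges and at most $2m$ faces.

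\subsection{Curve graphs}

The vertices of $\C(S)$ are the homotopy classes of essential simple closed curves, and adjacency is given by disjointness. For subsets of $\C(S)$, we write $X\subseteq_rY$ if $X$ lies in the closed $r$--neighbourhood of $Y$. The graph $\C(S)$ is Gromov hyperbolic \cite{MM} with a universal constant (see for example \cite{HPW}). We need three results of Tang and Webb, numbered as in the arXiv version of their paper.

\begin{Thm}[\cite{TW} Theorem 1.1 and Corollary 1.3]\label{TWmain}
The sets $V(\disc)$, $\sys(\disc)$, $\sys^\Ext(\disc)$ and $\sys^\Hyp(\disc)$ are within universal Hausdorff distance of one another, and $\sys(\disc)$ is quasiconvex with a universal constant. \halmos
\end{Thm}

\begin{Lem}[\cite{TW} Lemmas 4.2 and 4.4]\label{TWshort}
Let $q\in\QD^1(S)$ and $\Gen=\max\{2,g-2\}$. Flat systoles of $q$ have length at most $2/\sqrt\pi$. For $L\geq1$, any two curves of length at most $L$ on $q$ are within distance $4\log_\Gen L+\sD$ in $\C(S)$, where $\sD$ is universal. \halmos
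\end{Lem}

\begin{Lem}[\cite{TW} Lemma 5.8 and its proof]\label{TWcyl}
We have $\cyl(\disc)\subseteq\hcyl(\disc)\subseteq_1\cyl(\disc)\subseteq_1\sys(\disc)$. \halmos
\end{Lem}

\section{Empty sets and deep regions}\label{secempty}

\subsection{Empty convex sets}

\begin{Dfn}
An \emph{empty set} on $q$ is a compact convex set $\Omega\subset\R^2$ with non-empty interior, together with a continuous map $\iota:\Omega\to S$ which, on the interior of $\Omega$, avoids $Z$ and is locally a half-translation in the charts of $q$. The points of $\iota^{-1}(Z)\subset\partial\Omega$ are the \emph{singular points} of $\Omega$. We say $\Omega$ is \emph{embedded} if $\iota$ is injective.
\end{Dfn}

Since cone angles exceed $\pi$, the map $\iota$ is locally injective, even on $\partial\Omega$. In particular $\Omega$ has finitely many singular points. If the maps of two empty sets agree on a non-empty open set, then they agree on the whole intersection. The set $A\Omega$ is empty on $A\cdot q$. Finally,
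\begin{equation}\label{inradius}
D_q(\iota(v))\geq d(v,\partial\Omega)\qquad\textrm{for all } v\in\Omega,
\end{equation}
because any shorter path starting at $\iota(v)$ lifts to the interior of $\Omega$.

An empty set can be enlarged until it would swallow a singular point.

\begin{Lem}\label{grow}
Let $\Omega_\nu$, for $\nu_0\leq\nu\leq\nu_1$, be a continuous increasing family of convex polygons, with $\Omega_{\nu_0}$ empty. Then there is a largest $\nu$ for which $\iota$ extends to make $\Omega_\nu$ empty. If $\nu<\nu_1$, then some singular point of $\Omega_\nu$ is interior to $\Omega_{\nu'}$ for every $\nu'>\nu$.
\end{Lem}

\begin{proof}
Extensions are unique and $1$--Lipschitz, so the supremum is attained by completeness of $S$. Suppose that, for some $\nu'>\nu$, all singular points of $\Omega_\nu$ lie on $\partial\Omega_{\nu'}$. Then $\iota$ extends over a neighbourhood in $\Omega_{\nu'}$ of each $v\in\partial\Omega_\nu$, with no new singular points. Indeed, if $v$ is not singular we use a chart, and if $v$ is singular the neighbourhood lies in a half-disc centred at $v$. By uniqueness and compactness, these extensions combine to cover $\Omega_{\nu''}$ for some $\nu''>\nu$. This contradicts maximality.
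\end{proof}

\begin{Lem}\label{closing}
If an empty set $\Omega$ on $q$ is not embedded, then $q$ has a curve of constant direction and length at most $\diam\Omega$.
\end{Lem}

\begin{proof}
Join two points with the same image by a segment. Its image is a locally injective closed path, so some subsegment maps to an embedded loop. The straight pieces of this loop are parallel. Hence, at each of its points, the angle on either side is a positive multiple of $\pi$. The loop is therefore a simple closed geodesic.
\end{proof}

Call $q\in\QD^1(S)$ \emph{clear} if it has no curve of constant direction and length at most $4$. Let
\[\nabla(\rho)=\{(x,y)~|~|x|\leq y\leq\rho\}.\]
This triangle has area $\rho^2$ and diameter $2\rho$.

\begin{Cor}\label{clear}
On a clear surface, every empty set of diameter at most $4$ is embedded, and so has area at most $1$ and at most $n$ singular points. Every empty disc has radius less than $1$, every empty triangle $\nabla(\rho)$ has $\rho\leq1$, and all of these are embedded.
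\end{Cor}

\begin{proof}
The first claim follows from Lemma \ref{closing}. A larger disc or triangle would contain one of diameter at most $4$ and area greater than $1$.
\end{proof}

\subsection{Deep regions and their complexity}

For $s>0$, let $W_q(z,s)$ be the component of $\{D_q>s\}$ containing $z$. We set $W_q(z,s)=\varnothing$ if $D_q(z)\leq s$. We shall compare such regions at different points of $\disc$, so we measure their size topologically.

Given a compact connected subsurface $Y\subset S-Z$, let $\widehat Y$ be its union with all components of $(S-Z)-Y$ that are discs. Call $Y$ \emph{substantial} if $\chi(\widehat Y)<0$.

\begin{Dfn}
The \emph{complexity} $\kappa(U)$ of an open set $U\subseteq S-Z$ is the largest number of pairwise disjoint substantial subsurfaces contained in $U$.
\end{Dfn}

\begin{Lem}\label{kappa}
Complexity is monotone under inclusion, satisfies $\kappa(U\cup U')\geq\kappa(U)+\kappa(U')$ for disjoint $U$ and $U'$, and is at most $m$.
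\end{Lem}

\begin{proof}
Only the last claim needs proof. Let $Y_1,\dots,Y_k$ be disjoint and substantial. None of them lies in a disc in $S-Z$, so the $\widehat Y_i$ are also disjoint. The complement of their union in $S-Z$ has no disc components. Hence $-m=\chi(S-Z)\leq\sum_i\chi(\widehat Y_i)\leq-k$.
\end{proof}

\begin{Lem}\label{fat}
If $q$ is clear and $D_q(z)\geq100ms$, then $\kappa(W_q(z,s))\geq1$.
\end{Lem}

\begin{proof}
Choose $s'\in(s,2s)$ so that the component $Y$ of $\{D_q\geq s'\}$ containing $z$ is a subsurface. Then $Y\subset W_q(z,s)$. By \eqref{polar}, $\partial Y$ has length at most $L=13ms$. Moreover $Y$ contains the Euclidean disc $O$ of radius $3L$ about $z$, which is embedded by Corollary \ref{clear}.

Suppose $Y$ is not substantial. Then $\widehat Y$ is a flat disc or annulus with no singular points. Its holonomy group is generated by a single half-translation $\phi$ of $\R^2$.

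First suppose $\phi$ is a half-turn about a point $o$. The distance from a developed point to $o$ descends to a function on $\widehat Y$ with no interior local maximum. Starting from any of its points, a boundary component develops to a path of length at most $L$ from some $v$ to $\phi(v)$. Thus the function is at most $L/2$ on the boundary, and hence everywhere. This is impossible on $O$.

Now suppose $\phi$ is a translation, possibly trivial. A $\phi$--invariant linear function of unit gradient descends to a function $\psi$ on $\widehat Y$. The set $\psi(\partial\widehat Y)$ has measure at most $L$, so it misses some value within $L$ of $\psi(z)$. The corresponding level set is a union of simple closed geodesics. One of these contains a chord of $O$ of length greater than $L$. But it is essential, hence homotopic to a component of $\partial\widehat Y$, and so has length at most $L$. This is a contradiction.
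\end{proof}

\section{Short saddle connections in typical directions}\label{sectypical}

The first lemma is a version of the combining argument of \cite{KMS}. Our proof follows that of \cite[Proposition 3.1]{Vor}.

\begin{Lem}\label{complex}
Let $\Gamma$ be a system whose edges have length at most $s$, and let $\K$ be the union of $Z$, $\Gamma$ and the triangular faces of $\Gamma$. Suppose that $\Gamma$ cannot be enlarged by a saddle connection of length at most $\ell+2s$, where $\ell>0$. Then every saddle connection of length at most $\ell$ lies in $\K$.
\end{Lem}

\begin{proof}
We shall use the following observation twice. An edge of $\Gamma$ meeting the interior of an empty triangle does so along a full chord, and at least one end of that chord lies off any prescribed closed side.

Let $F$ be a face which is not a triangle. We claim that all corners of $F$ have angle at least $\pi$. Otherwise the two edges at some corner $z$ span a planar triangle. Grow homothetic copies of this triangle from $z$ using Lemma \ref{grow}. No edge of $\Gamma$ can enter at $z$ or across the two given edges, so by the observation the interior stays in $F$. A singular point in the interior of the moving side would give a saddle connection in $F$ of length at most $s$, contrary to hypothesis. Hence the whole triangle is empty, and its third side is a saddle connection of length at most $2s$ crossing no edge of $\Gamma$. This side belongs to $\Gamma$, and so $F$ is a triangle. This proves the claim.

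If the lemma fails, then there is a straight segment $\gamma$ of length at most $\ell$ with interior in such a face $F$ and ends $v,v'\in\Gamma\cup Z$. Suppose $v'$ is interior to an edge $e$. Keeping $v$ fixed, slide $v'$ along $e$ and sweep out an empty triangle. By Lemma \ref{grow}, we may continue until the moving side contains a singular point other than $v$. This happens at the latest at the end of $e$. No edge of $\Gamma$ can enter across $\gamma$ or $e$, so the interior of the triangle stays in $F$.

Sliding in both directions gives two segments from $v$ to $Z$, of length at most $\ell+s$, which cross no edge of $\Gamma$ and have no singular points in their interiors. They bound an angle less than $\pi$ in $F$. By the claim, they cannot both lie along $\Gamma$, so one of them has interior in $F$. We have thus made $v'$ singular while adding at most $s$ to the length. Doing the same for $v$ produces a saddle connection in $F$ of length at most $\ell+2s$, a contradiction.
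\end{proof}

\begin{Dfn}
Let $E,t,\rho>0$. A surface $X$ is \emph{$E$--typical at $(t,\rho)$} if, for every saddle connection $\sigma$ of length at most $\rho$ on $g_t\cdot X$, each component of $\{D_X>\rho e^{E-t}\}$ meeting $\sigma$ has area at most $\rho^2e^{2E}$.
\end{Dfn}

The next proof uses the sparse covering argument of Minsky and Weiss \cite{MW}. We make no assumption on the shortest saddle connection of $q$.

\begin{Prop}\label{typical}
Let $q\in\QD^1(S)$, $t,\rho>0$ and $E\geq4m\log8$. Then $u_\theta\cdot q$ is $E$--typical at $(t,\rho)$ for all $\theta\in[0,1]$ outside a set of measure at most $120m^2e^{-E/(4m)}$.
\end{Prop}

\begin{proof}
Put $K=e^{E/(4m)}\geq8$, $s_i=K^i\rho$ and $q_\theta=g_tu_\theta\cdot q$. A saddle connection $\beta$ with vector $\pm(x_\beta,y_\beta)$ on $q$ has vector $\pm(e^t(x_\beta-\theta y_\beta),e^{-t}y_\beta)$ on $q_\theta$. Say $\beta$ is \emph{$s$--isolated at $\theta$} if, on $q_\theta$, it has length at most $s$ and is crossed by no saddle connection of length at most $Ks/2$. Call $\theta\in[0,1]$ \emph{exceptional} if, for some $0\leq i\leq3m$, there is an $s_i$--isolated $\beta$ at $\theta$ with $|y_\beta|\geq Ks_ie^{-t}$.

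We first bound the measure of the exceptional set. Fix $s=s_i$. Consider those $\beta$ with $|y_\beta|\geq Kse^{-t}$ which are $s$--isolated at some $\theta\in[0,1]$. Set
\[\theta_\beta=x_\beta/y_\beta\qquad\textrm{and}\qquad r_\beta=se^{-t}/|y_\beta|\leq1/K.\]
We have $e^{-t}|y_\beta|\leq s$, and $|\theta-\theta_\beta|\leq r_\beta$ whenever $\beta$ is $s$--isolated at $\theta$. Let $J_\beta\subseteq[-\frac14,\frac54]$ be the interval of radius $Kr_\beta/8$ about $\theta_\beta$.

Suppose $J_\beta$ meets $J_{\beta'}$, where $r_\beta\leq r_{\beta'}$. Choose $\theta$ at which $\beta$ is $s$--isolated. Then $|\theta-\theta_{\beta'}|\leq(K/4+1)r_{\beta'}$, so $\beta'$ has length at most $(K/4+2)s\leq Ks/2$ on $q_\theta$. Hence $\beta$ and $\beta'$ do not cross. It follows that no point lies in more than $3m$ of the intervals $J_\beta$, and so
\[\sum_\beta2r_\beta=\frac8K\sum_\beta|J_\beta|\leq\frac{36m}K.\]
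Summing over $i$, the exceptional set has measure at most $36m(3m+1)/K\leq120m^2/K$.

Now suppose $\theta$ is not exceptional. Choose systems $\Gamma_0\subseteq\dots\subseteq\Gamma_{3m+1}$, where $\Gamma_i$ is maximal among systems with edges of length at most $s_i$ on $q_\theta$. Then $\Gamma_i=\Gamma_{i+1}$ for some $i\leq3m$. Put $s=s_i$ and apply Lemma \ref{complex} to $\Gamma_i$ with $\ell=Ks/2$. The resulting set $\K$ contains all saddle connections of length at most $Ks/2$ on $q_\theta$. Its area is at most $ms^2\leq mK^{6m}\rho^2\leq\rho^2e^{2E}$.

The frontier of $\K$ consists of points of $Z$ and of edges of $\Gamma_i$ adjacent to non-triangular faces. A saddle connection crossing such an edge leaves $\K$, so these edges are $s$--isolated at $\theta$. On $u_\theta\cdot q$ they therefore have vertical length less than $Kse^{-t}$, and horizontal length at most $se^{-t}$. So on $u_\theta\cdot q$ the frontier of $\K$ lies within distance $Kse^{-t}\leq\rho e^{E-t}$ of $Z$. Any component of $\{D_{u_\theta\cdot q}>\rho e^{E-t}\}$ which meets $\K$ is thus contained in $\K$, and the result follows.
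\end{proof}

\section{Funnels}\label{secfunnel}

Fix a real number $N\geq1$, and set
\[\eps=\frac1{16N},\qquad p=\log_2(2N+2),\qquad B=2+\frac2N=2(1+16\eps),\qquad\lambda_0=10^6N^3m\log m.\]

\begin{Dfn}
A \emph{funnel of size $j$} on $q$ consists of
\begin{itemize}
\item numbers $0<s\leq\rho/3$,
\item a set $P\subset\R^2$ of $j$ points of norm at most $s$, including the origin, and
\item a map $\iota$ making $\conv(P\cup\nabla(\rho))$ an empty set in which every point of $P$ is singular.
\end{itemize}
Its \emph{region} is $W=W_q(\iota(0,\rho/2),s)$. The funnel is \emph{$\lambda$--long} if
\[\log(\rho/s)\geq\lambda\max\{1,\kappa(W)\}^p.\]
\end{Dfn}

\begin{Prop}\label{step}
Let $\lambda\geq\lambda_0$, and suppose $q$ has a $B\lambda$--long funnel of size $j$. Assume that $A\cdot q$ is clear whenever $\log\|A\|\leq B\lambda m^p$. Then one of these surfaces $A\cdot q$ has a $\lambda$--long funnel of size $j+1$.
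\end{Prop}

The rest of this section proves Proposition \ref{step}. Let $s$, $\rho$, $P$ and $W$ be the data of the given funnel, and put
\[k=\max\{1,\kappa(W)\},\qquad r=B\lambda k^p,\qquad\delta=\eps\lambda,\qquad E=\frac{\eps\delta}3,\qquad\tau=\frac r2-2\delta.\]
Then $s\leq\rho e^{-r}$, and
\begin{equation}\label{sizes}
E\geq1000Nm\log m,\qquad\delta\geq48E,\qquad\tau\geq14\delta.
\end{equation}
We use \eqref{sizes} to absorb numerical factors without further comment. Every surface below has the form $A\cdot q$ with $\log\|A\|\leq2\tau+\delta+3\leq r$, and is therefore clear. By a \emph{time} we mean a positive integer multiple of $\delta$ which is at most $\tau+\delta$.

\subsection{Changing the basepoint}

We begin by finding a singular point at the far end of the funnel and bringing it close to the origin.

\begin{Lem}\label{base}
After possibly replacing $q$ by its mirror image, there are a surface $X=A\cdot q$ with $\|A\|\leq3e^\tau$ and a number $\omega>0$ with the following properties. Here lengths are measured in units of $\omega$, and areas in units of $\omega^2$.
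\begin{enumerate}
\item The points of $P_X=AP$ have norm at most $3e^{-4\delta}$.
\item There is an embedded empty polygon $\Omega\subset\{y\leq1\}$ on $X$ of area at least $e^{2\tau}/2$. It contains $P_X$ and a segment $[-\theta,\frac12]\times\{1\}$, where $\frac12\leq\theta\leq1$. The point $w=(-\theta,1)$ and the points of $P_X$ are singular.
\item For $c=(0,\frac12)$ we have $d(c,\partial\Omega)\geq\frac15$ and $W_X(\iota(c),3e^{-4\delta})\subseteq W$.
\item $X$ is $E$--typical at $(t,e^i)$ for all times $t$ and all integers $i$ with $|i|\leq r/2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Push the top side of $\conv(P\cup\nabla(\rho))$ upwards, prolonging the two adjacent sides. Since $0\in P$ and $s\leq\rho/3$, these sides move outwards with $\frac12\leq|dx/dy|\leq1$. So when the top side is at height $H$, its range of $x$--coordinates contains $[-H/2,H/2]$ and is contained in $[-H,H]$. The polygon then has area at least $H^2/2$ and diameter at most $2H$.

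By Corollary \ref{clear}, we have $\rho\leq 1$ and the polygon cannot be empty at $H=2$. Lemma \ref{grow} thus gives an embedded empty polygon $\Omega^0$ with top side at a height $H\in[\rho,2)$, having a singular point $(\xi H,H)$ with $|\xi|\leq1$. Reflecting if necessary, assume $\xi\leq0$.

Put $\omega=He^{-\tau}$ and $A=u_\theta g_\tau u_\xi$, where $\theta\in[\frac12,1]$ is chosen below. Then $\|A\|\leq3e^\tau$, and
\[\|A\|s\leq3e^\tau He^{-r}=3e^{-4\delta}\omega.\]
This gives (1). Let $\Omega=A\Omega^0$. In units of $\omega$, the new singular point is sent to $w$, and the top side extends at least $e^{2\tau}/2$ to the right of $w$. This gives (2).

The polygon $\Omega$ contains the triangle with vertices $0$ and $(\pm\frac12,1)$, so $d(c,\partial\Omega)\geq\frac15$. Hence, on $q$, the point corresponding to $c$ is further than $s$ from $\partial\Omega^0$. The same is true of $(0,\rho/2)$, and by convexity of the whole segment between them. So $\iota(c)\in W$ by \eqref{inradius}. Since $D_X>3e^{-4\delta}\omega$ implies $D_q>s$, we obtain (3).

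For (4), apply Proposition \ref{typical} to $g_\tau u_\xi\cdot q$ and to each pair $(t,\omega e^i)$. There are at most $r^2$ pairs, and they do not depend on $\theta$. Write $\mu=E/(4m)\geq250N\log m$. Then $r\leq4\lambda m^p=12288N^2m^{p+1}\mu$ and $p\leq2N$. The excluded values of $\theta$ therefore have total measure at most
\[120m^2r^2e^{-\mu}\leq m^{36N}\mu^2e^{-\mu}\leq m^{36N}e^{-\mu/2}<\tfrac12.\]
So some $\theta\in[\frac12,1]$ remains.
\end{proof}

Proposition \ref{step} is unaffected by reflection. From now on we use the unit $\omega$ on $X$ and on the surfaces $g_t\cdot X$, and write $D=D_X$.

\subsection{Thin sectors}

For a time $t$, consider the triangles
\[\{|x|\leq e^{-2t}y,\ y\leq\ell\}=g_{-t}\nabla(\ell e^{-t}).\]
For $\ell=1$ this triangle lies in $\Omega$. Increase $\ell$ using Lemma \ref{grow}. Since $g_t\cdot X$ is clear, we reach a largest empty triangle $\Sigma_t$, of height $\ell_t\geq1$, and it is embedded. There is a singular point in the interior of its top side, joined to the origin by a saddle connection $\sigma_t$. The maps $\iota$ for $\Omega$ and for all the $\Sigma_t$ agree where they overlap, and $\ell_t$ is non-decreasing in $t$. Define
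\[a(t)=\log\ell_t-t\qquad\textrm{and}\qquad f(t)=a(t)-t.\]
Thus $\Sigma_t$ has area $e^{2a(t)}$ and width $2e^{f(t)}$.

\begin{Lem}\label{trap}
Let $t$ be a time with $a(t)<\tau-\delta$. Then every component of $\{D>e^{f(t)+2E}\}$ meeting $\iota(\Sigma_t)$ has area at most $e^{2a(t)+3E}$. Furthermore, $f(t)\geq-\delta$.
\end{Lem}

\begin{proof}
Choose an integer $i$ with $\sqrt2e^{a(t)}\leq e^i\leq4e^{a(t)}$. Since $-t\leq a(t)<\tau-\delta$, we have $|i|\leq r/2$. The length of $\sigma_t$ on $g_t\cdot X$ is at most $e^i$. By Lemma \ref{base}(4), every component of $\{D>4e^{f(t)+E}\}$ meeting $\sigma_t$ has area at most $16e^{2a(t)+2E}$. Each point of $\Sigma_t$ is within $2e^{f(t)}$ of $\sigma_t$, so any component as in the statement lies in one of these. This proves the first claim.

Let $\Omega^*$ be the image of $\Omega$ under the homothety of ratio $\frac12$ about $c$. Then $\iota(\Omega^*)$ is connected, has area at least $e^{2\tau}/8$, and meets $\iota(\Sigma_t)$ at $\iota(c)$. On this set $D\geq\frac1{10}$. If $f(t)<-\delta$, the first claim gives $e^{2\tau}/8\leq e^{2a(t)+3E}$, contrary to $a(t)<\tau-\delta$.
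\end{proof}

Let $T$ be the first time with $a(T)\geq\tau-\delta$. It exists, since otherwise the time $t\in(\tau,\tau+\delta]$ would have $f(t)<-\delta$. By Lemma \ref{trap},
\begin{equation}\label{floor}
f(t)\geq-\delta\qquad\textrm{for all times } t<T.
\end{equation}

\begin{Lem}\label{axis}
If $\frac14\leq y\leq\ell_T/2$, then the disc of radius $e^{-3\delta}/4$ about $(0,y)$ lies in some $\Sigma_t$, and $\iota(0,y)\in W$.
\end{Lem}

\begin{proof}
Let $t\leq T$ be the first time with $y\leq\ell_t/2$. The distance from $(0,y)$ to $\partial\Sigma_t$ is at least $ye^{-2t}/2$. If $t=\delta$, this is at least $e^{-2\delta}/8$. Otherwise $y>\ell_{t-\delta}/2$, and the distance is at least $e^{f(t-\delta)-2\delta}/4\geq e^{-3\delta}/4$ by \eqref{floor}. Hence $D>3e^{-4\delta}$ along this part of the axis. It contains $c$, so Lemma \ref{base}(3) applies.
\end{proof}

\begin{Lem}\label{marker}
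For each time $t$ there is a point $z_t=\iota(0,y)$, with $\ell_t/4\leq y\leq\ell_t/2$, such that $D(z_t)\geq e^{a(t)-E}$.
\end{Lem}

\begin{proof}
The part of $\Sigma_t$ in this range of heights is embedded and has area $\frac3{16}e^{2a(t)}$. By \eqref{polar}, it contains a point where $D\geq e^{a(t)}/(5\sqrt m)$. That point is within $e^{a(t)-t}\leq e^{a(t)-\delta}$ of the point of the axis at the same height.
\end{proof}

For times $t\leq T$ and $\eta\in\R$, write $W_t(\eta)=W_X(z_t,e^\eta)$. The proof of Lemma \ref{axis} shows that $z_t\in W_X(\iota(c),3e^{-4\delta})$. Therefore
\begin{equation}\label{inside}
W_t(\eta)\subseteq W\qquad\textrm{whenever }\eta\geq-\delta.
\end{equation}

\subsection{Choosing a time}

We now find a sector which is wide in comparison with the complexity of the region around it. The idea is that each narrow sector separates the earlier points $z_t$ from the later ones, so that many narrow sectors force many disjoint regions.

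\begin{Lem}\label{goodtime}
There are a time $t\leq T$ and a number $\eta\geq0$ such that
\[f(t)-\eta\geq\lambda\,\kappa(W_t(\eta))^p+\delta.\]
\end{Lem}

\begin{proof}
Suppose not. Applying the reverse inequality at $\eta+\delta$ and using monotonicity of $\kappa$, we get
\begin{equation}\label{fail}
f(t)-\eta\leq\lambda\,\kappa(W_t(\eta))^p+2\delta\qquad\textrm{for all times } t\leq T\textrm{ and all }\eta\geq-\delta.
\end{equation}
Define
\[b(t)=a(t)-\eps t=f(t)+(1-\eps)t\qquad\textrm{and}\qquad\Psi(i)=8\delta i^p+4\delta(i-1).\]
For $1\leq k_1\leq k_2$, the quantity $(k_1+k_2)^p-k_1^p-k_2^p$ increases with $k_2$, and so is at least $(2^p-2)k_1^p$. Since $8\delta(2^p-2)=\lambda$, we obtain
\begin{equation}\label{psi}
\Psi(k_1)+\Psi(k_2)+\lambda\min\{k_1,k_2\}^p+4\delta\leq\Psi(k_1+k_2)\qquad\textrm{for all }k_1,k_2\geq1.
\end{equation}

Let $I=[t_1,t_2]$ be an interval of times, with $t_2\leq T$. Call $t\in I$ a \emph{candidate} for $I$ if $t<t_2$ and $b(t)\leq b(t_2)$. Put $U(I,\eta)=\bigcup_{t\in I}W_t(\eta)$.

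\emph{Claim.} Suppose that $\eta\geq-\delta$, that $\eta\leq f(t)+2E$ for every candidate $t$, and that $k_0=\kappa(U(I,\eta))\geq1$. Then
\[b(t_2)-(1-\eps)t_1\leq\max_If+\Psi(k_0).\]

We induct on the number of times in $I$. If there is no candidate, then $b(t_2)\leq b(t_1)$, and the left-hand side is at most $f(t_1)$.

Otherwise, let $t_*$ be a candidate minimising $f$. Set
\[\eta_*=f(t_*)+2E\geq\eta,\qquad I_1=[t_1,t_*],\qquad I_2=[t_*+\delta,t_2],\]
and let $U_i=U(I_i,\eta_*)$ and $k_i=\kappa(U_i)$. For $t\in I_1$ we have $z_t\in\iota(\Sigma_{t_*})$. Since $t_*<T$, Lemma \ref{trap} shows that every component of $U_1$ has area at most $e^{2a(t_*)+3E}$.

Next let $t\in I_2$. If $t$ is a candidate for $I$, then $f(t)\geq f(t_*)$. If it is not, then $b(t)\geq b(t_2)$. In both cases $b(t)\geq b(t_*)$, and so
\[a(t)\geq a(t_*)+\eps\delta=a(t_*)+3E.\]
Note that $\eta_*\leq a(t_*)-\delta+2E$. By Lemma \ref{marker}, $W_t(\eta_*)$ then contains an embedded disc of radius $\frac12e^{a(t_*)+2E}$ about $z_t$. So every component of $U_2$ has area greater than $e^{2a(t_*)+3E}$.

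The sets $U_1$ and $U_2$ are unions of components of $\{D>e^{\eta_*}\}$, and these area bounds show that they are disjoint. Both lie in $U(I,\eta)$, so $k_1+k_2\leq k_0$ by Lemma \ref{kappa}. Lemma \ref{fat}, applied at $z_{t_*}$ and at $z_{t_2}$, gives $k_1,k_2\geq1$.

Every candidate for $I_1$ or $I_2$ is a candidate for $I$. The inductive hypothesis therefore applies to both intervals at the level $\eta_*$. Write $M_i=\max_{I_i}f$. Adding the two inequalities and using $b(t_*)-(1-\eps)t_*=f(t_*)$ yields
\[b(t_2)-(1-\eps)t_1\leq M_1+M_2-f(t_*)+\delta+\Psi(k_1)+\Psi(k_2).\]
By \eqref{fail} at the level $\eta_*$, we have $M_i-f(t_*)\leq\lambda k_i^p+3\delta$. Use this for the index with the smaller $k_i$, and bound the other $M_i$ by $\max_If$. The claim now follows from \eqref{psi}.

Apply the claim with $I=[\delta,T]$ and $\eta=-\delta$. The condition on candidates holds by \eqref{floor}. We have $k_0\geq1$ by Lemma \ref{fat} at $z_T$, and $k_0\leq k$ by \eqref{inside}. Also $\max_If\leq\lambda k^p+\delta$ by \eqref{fail}. Since $a(T)\geq\tau-\delta$ and $T\leq\tau+\delta$, we have $b(T)\geq(1-\eps)\tau-2\delta$. Thus
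\[(1-\eps)\tau\leq\lambda k^p+4\delta+\Psi(k)\leq(1+12\eps)\lambda k^p.\]
On the other hand $\tau\geq(1+14\eps)\lambda k^p$, and $(1-\eps)(1+14\eps)>1+12\eps$ because $\eps\leq\frac1{16}$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

Fix $t$ and $\eta$ as in Lemma \ref{goodtime}. Then $f(t)\geq\delta$, and in particular $\ell_t>2$. Let
\[\Sigma'=\{|x|\leq e^{-2t-2}y,\ y\leq\ell_t/2\}\subset\Sigma_t,\]
and for $0\leq\nu\leq1$ put
\[\Omega_\nu=\conv\left(P_X\cup\Sigma'\cup\{(-\nu\theta,1)\}\right).\]
This is a continuous increasing family, starting at $\Omega_0=\conv(P_X\cup\Sigma')$. The function $|x|-e^{-2t-2}y$ is convex. Evaluating it on the generating sets gives
\begin{equation}\label{thin}
|x|\leq6e^{-4\delta}+e^{-2t-2}y\ \textrm{ on }\Omega_0,\qquad\textrm{and}\qquad|x|\leq1+e^{-2t-2}y\ \textrm{ on }\Omega_1.
\end{equation}
The cross-section of $\Omega_\nu$ at height $1$ is the convex hull of $(-\nu\theta,1)$ and the cross-section of $\Omega_0$. It thus lies in $[-\theta,\frac12]\times\{1\}$. The vertices of $\Omega_\nu$ below that height belong to $P_X$. Hence
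\begin{equation}\label{lower}
\Omega_\nu\cap\{y\leq1\}\subseteq\Omega.
\end{equation}

We first check that $\Omega_0$ is empty. Its interior points below height $1$ are interior to $\Omega$. By \eqref{thin}, a point of $\Omega_0$ with $y\geq1$ satisfies $|x|\leq2e^{-2t-2}y$ or $|x|\leq12e^{-4\delta}$. In the first case it is interior to $\Sigma_t$. In the second case it is interior to one of the sectors by Lemma \ref{axis}. So the map $\iota$ already defined on $\Omega$ and the sectors makes $\Omega_0$ empty, and the points of $P_X$ are singular.

Now let $\nu$ be maximal with $\Omega_\nu$ empty. If $\nu=1$, put $w'=w$. Otherwise, let $w'$ be a singular point of $\Omega_\nu$ interior to $\Omega_1$, as given by Lemma \ref{grow}. In either case $w'=(x,y)$ is a singular point of $\Omega_\nu$ with $y\geq1$, by \eqref{lower}. In particular $w'\notin P_X$. Being singular, $w'$ is not interior to $\Sigma_t$, although $y\leq\ell_t/2$. Together with \eqref{thin}, this gives
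\[e^{-2t}y\leq|x|\leq1+e^{-2t-2}y,\]
and so $y\leq2e^{2t}$ and $|x|\leq2$.

We pass to the surface $q'=g_{t+1}\cdot X$, and set
\[P'=g_{t+1}(P_X\cup\{w'\}),\qquad s'=e^{\eta+t+2},\qquad\rho'=\tfrac12e^{f(t)+t-1}.\]
Then $g_{t+1}\Sigma'=\nabla(\rho')$, and the $j+1$ points of $P'$ have norm at most $2e^{t+1}+2e^{t-1}\leq s'$. The polygon $\conv(P'\cup\nabla(\rho'))$ lies in $g_{t+1}\Omega_\nu$, and so is empty. Moreover,
\begin{equation}\label{ratio}
\log(\rho'/s')\geq f(t)-\eta-4\geq\lambda\,\kappa(W_t(\eta))^p+\delta-4.
\end{equation}
We have therefore constructed a funnel of size $j+1$ on $q'$.

It remains to locate its region $W'$. On $W'$ we have $D\geq e^{-t-1}D_{q'}>e^\eta$. In the coordinates of $X$, the region $W'$ contains $\iota(0,\ell_t/4)$. This point is joined to $z_t$ by a segment of the axis along which $D\geq e^{f(t)}/8\geq e^{\eta+\delta}/8$. Hence $W'\subseteq W_t(\eta)$, and $\kappa(W_t(\eta))\geq1$ by Lemma \ref{fat}. Thus $\kappa(W_t(\eta))\geq\max\{1,\kappa(W')\}$, and \eqref{ratio} shows that the new funnel is $\lambda$--long. \halmos

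\section{Bounding Hausdorff distance}\label{sechaus}

We now iterate Proposition \ref{step}, keeping the notation $p$, $B$ and $\lambda_0$.

\begin{proof}[Proof of Theorem \ref{length}]
Let $R=2B^n\lambda_0m^p$, and suppose that $A\cdot q$ is clear whenever $\log\|A\|\leq R$. Take a small empty triangle $\nabla(\rho)$ on $q$ with its apex at a singular point. With $P=\{0\}$ and $s$ sufficiently small, this is a $B^n\lambda_0$--long funnel of size $1$.

Apply Proposition \ref{step} successively with $\lambda=B^{n-1}\lambda_0,\dots,B\lambda_0,\lambda_0$. Its hypothesis holds at each stage, since $\sum_{i=1}^nB^i\lambda_0m^p\leq R$. We obtain a funnel of size $n+1$ on a clear surface. By Corollary \ref{clear} it has $\rho\leq1$, so its polygon has diameter at most $4$ and hence at most $n$ singular points. This is a contradiction.

So some $A\cdot q$ with $\log\|A\|\leq R$ has a curve $\gamma$ of constant direction and length at most $4$. Then $\log l_q(\gamma)\leq R+\log4$. Since $p+1=2+\log_2(N+1)$, this gives the stated bound.
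\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha$ be a flat systole of some $q\in\disc$, and let $\gamma\in\hcyl(\disc)$ be given by Theorem \ref{length}. Note that $m\leq6g-6\leq\Gen^5$. By Lemma \ref{TWshort}, the distance between $\alpha$ and $\gamma$ in $\C(S)$ is at most a universal multiple of
\[N^3\left(2+\tfrac2N\right)^nm^{2+\log_2(N+1)}.\]
For $N=1$ this is $4^nm^3\leq216\cdot4^ng^3$. For $N=n$ it is at most $e\,2^nm^{6+\log_2n}$. So $\sys(\disc)\subseteq_{\sh(g,n)}\hcyl(\disc)$ for a suitable universal $\sC$. After increasing $\sC$, all remaining inclusions follow from Lemma \ref{TWcyl} and Theorem \ref{TWmain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
The distance bounds follow from Theorem \ref{main}, using $n\leq4g-4$ in general and $n\leq2g-2$ for translation surfaces. In a $\delta$--hyperbolic graph, a set within Hausdorff distance $h$ of a $Q$--quasiconvex set is $(Q+2h+2\delta)$--quasiconvex. The last claim thus follows from Theorem \ref{TWmain}.
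\end{proof}

\begin{Rem}
For $n\leq3$ there is a universal bound, for an elementary reason. On a clear surface, the edges of a Delaunay triangulation \cite{MS} have length less than $2$, by Corollary \ref{clear}. The two triangles adjacent to a longest edge have acute angles at its ends. They form an empty convex quadrilateral of diameter at most $4$ with four singular points, and so $n\geq4$. Thus no surface with $n\leq3$ is clear, and Lemma \ref{TWshort} applies with $L=4$.
\end{Rem}

In our argument, the exponential factor comes from halving $\log(\rho/s)$ once for each singular point. The dependence on the genus comes from the subsurfaces which can obstruct a funnel. A universal bound would require removing both, and either would be of interest on its own.

\begin{Que}
Is the Hausdorff distance between $\sys(\disc)$ and $\cyl(\disc)$ bounded in terms of $n$ alone? Is it bounded by a polynomial in $g$ for all Teichm\"uller discs?
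\end{Que}

\end{document}
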